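# The modularity of preferential attachment graphs is asymptotically $c_*/\sqrt h$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_n^h$ be the preferential attachment graph with $n$ vertices and $h$ edges per new vertex. Prokhorenkova, Prałat and Raigorodskii conjectured that its modularity is $\Theta(h^{-1/2})$ with high probability. The best previous upper bound was $O(\sqrt{\ln h/h})$. We prove the conjecture, with the upper bound $\sqrt{2\ln 2/h}$ for every $h$. We then show that the modularity equals $c_*h^{-1/2}+O((\ln h/h)^{2/3})$. The constant $c_*$ is the limiting ground state energy of an explicit Gaussian spin glass, and $0.52<c_*<0.81$.

## 1. Introduction

### The model

Let $M=hn$ and $v_t=\lceil t/h\rceil$. Label positions $1,\dots,2M$ by vertices of $[n]$ as follows. Position $2t-1$ has label $v_t$. Position $2t$ copies the label of a uniformly random position in $[2t-1]$, these positions being chosen independently. Call the copied label $J_t$. The multigraph $G_n^h$ has the $M$ edges $\{v_t,J_t\}$.

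Thus $J_t$ is chosen with probability proportional to degree, with the new half-edge at $v_t$ already counted. This is the standard model of [3], and the one studied in [13, 15].

Write $e(S)$ for the number of edges inside $S\subseteq[n]$ and $\operatorname{vol}(S)$ for the sum of the degrees in $S$, with loops counted twice. The score of a partition $\mathcal A$ and the modularity are
$$
q_{\mathcal A}=\sum_{S\in\mathcal A}\left(\frac{e(S)}{M}-\Big(\frac{\operatorname{vol}(S)}{2M}\Big)^2\right),
\qquad q^*(G_n^h)=\max_{\mathcal A}q_{\mathcal A}.
$$
"Whp" means with probability tending to $1$ as $n\to\infty$.

### Previous results

* Prokhorenkova, Prałat and Raigorodskii [13] proved that whp $q^*(G_n^h)=\Omega(h^{-1/2})$. Their two-part greedy construction gives the asymptotic constant $1/\sqrt{2\pi}\approx0.399$. They conjectured that $q^*(G_n^h)=\Theta(h^{-1/2})$. Agdur, Kamčev and Skerman [1] extended the $\Omega(h^{-1/2})$ bound to more general models.
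* Rybarczyk and Sulkowska [15] proved that whp $q^*(G_n^h)\le(3\sqrt{2\ln2}+o_h(1))\sqrt{\ln h/h}$. Their bound is below $1$ for $h\ge810$.
* McDiarmid, Rybarczyk, Skerman and Sulkowska [10] proved that whp $q^*(G_n^h)\le0.92383$ for every $h\ge2$.

To my knowledge these are the best bounds to date. The conjecture is recorded in [10] as known only up to logarithmic factors; see also the survey [11].

### New results

Let $H(u)=-u\ln u-(1-u)\ln(1-u)$ and
$$
\Lambda(\rho)=\ln2-H\Big(\frac{1-\rho}2\Big)=\sum_{m\ge1}\frac{\rho^{2m}}{2m(2m-1)}.
$$

**Theorem 1.** For all $n,h\ge1$ and $0<\rho\le1$,
$$
\mathbb P\big(q^*(G_n^h)\ge\rho\big)\le(2M+1)^2\exp\big(n(\ln2-h\Lambda(\rho))\big).
$$
In particular, for every fixed $h\ge2$, whp
$$
q^*(G_n^h)<\min\Big\{\sqrt{2\ln2/h},\ 0.78\Big\}.
$$

Together with the known lower bound, this proves the conjecture. It also improves the best upper bound for every $h\ge2$.

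The main theorem goes beyond the conjecture and identifies the leading constant. Define a probability measure $\omega=\omega^n$ on $[n]$ by
$$
\omega(i)=\sqrt{i/n}-\sqrt{(i-1)/n}.
$$
Let $g=(g_{ij})_{i,j\in[n]}$ have independent standard Gaussian entries, and put
$$
\gamma_n=\frac1{\sqrt n}\,\mathbb E\max_{\mathcal A}\sum_{S\in\mathcal A}\sum_{i,j=1}^n g_{ij}\sqrt{\omega(i)\omega(j)}\,\big(\mathbf 1_S(i)-\omega(S)\big)\big(\mathbf 1_S(j)-\omega(S)\big).
$$
The maximum is over all partitions of $[n]$. Note that $\gamma_n$ does not depend on $h$.

**Theorem 2.**

**(a)** There is an absolute constant $C$ such that, for all $n,h\ge2$ and $\varepsilon>0$,
$$
\Big|\mathbb E q^*(G_n^h)-\frac{\gamma_n}{\sqrt h}\Big|\le C\Big(\frac{\ln h}h\Big)^{2/3}
$$
and
$$
\mathbb P\Big(|q^*(G_n^h)-\mathbb Eq^*(G_n^h)|\ge\frac\varepsilon{\sqrt h}\Big)\le2\exp\Big(-\frac{\varepsilon^2n}{2\ln n}\Big).
$$

**(b)** The limit $c_*=\lim_{n\to\infty}\gamma_n$ exists.

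**(c)** We have $0.52<c_*<0.81$.

Consequently, for every fixed $h\ge2$, whp
$$
q^*(G_n^h)=\frac{c_*}{\sqrt h}+O\Big(\Big(\frac{\ln h}{h}\Big)^{2/3}\Big),
$$
with an absolute implied constant. Moreover, $\sqrt h\,q^*(G_n^h)\to c_*$ in probability whenever $n,h\to\infty$, at any relative rate. We do not obtain a closed form for $c_*$, nor convergence of $q^*(G_n^h)$ for fixed $h$.

We also remove the factor $\sqrt{\ln h}$ from the three concentration theorems of [15]. The function $\mu(\tilde S)$ used there equals $\sqrt M\,\omega(S)+O(1)$.

**Corollary 3.** There is an absolute constant $C$ such that, for each fixed $h$, whp the quantities
$$
|\operatorname{vol}(S)-2M\omega(S)|,\quad |e(S)-M\omega(S)^2|,\quad |e(S,S^c)-2M\omega(S)\omega(S^c)|
$$
are at most $CM/\sqrt h$ for all $S\subseteq[n]$.

### Methods and credit

The proofs rest on two observations. First, the probability of any given edge counts for a bipartition is at most the corresponding configuration model probability (Lemma 5). This allows a first moment argument like that of Bollobás [2] for random regular graphs. A different bound on cut probabilities appears in [12]. Second, the unnormalised score of a fixed partition is a martingale up to a logarithmic error (Lemma 6), and its covariances nearly telescope (Lemma 8).

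Reichardt and Bornholdt [14] predicted a link between the modularity of random graphs and Potts spin glasses. Rigorous comparisons of cut problems with spin glasses, for independent-edge and regular graphs, are due to Dembo, Montanari and Sen [6], Sen [16], and Jagannath, Ko and Sen [9]. We use Lindeberg's method with a smoothed maximum, as in Chatterjee [5], and the superadditivity idea of Guerra and Toninelli [8].

## 2. Notation and standard tools

Implied constants are absolute unless a subscript indicates otherwise. In particular, they do not depend on the number $k$ of colours.

We identify partitions with colourings $\sigma:[n]\to[k]$. Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\mathbb R^k$, and let $|\cdot|$ be the Euclidean norm. For a probability measure $\nu$ on $[n]$, put
$$
p_\nu^\sigma=\sum_i\nu(i)\mathbf e_{\sigma(i)},\qquad
x_\nu^\sigma(i)=\mathbf e_{\sigma(i)}-p_\nu^\sigma,\qquad
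f_\nu^\sigma(i,j)=\langle x_\nu^\sigma(i),x_\nu^\sigma(j)\rangle .
$$
For two colourings, let
$$
A_\nu(\sigma,\tau)=\sum_i\nu(i)\,x_\nu^\sigma(i)x_\nu^\tau(i)^{\mathsf T}
$$
be their covariance matrix under $\nu$. Using the Frobenius inner product, define
$$
\begin{aligned}
K_\nu(\sigma,\tau)&=\sum_{i,j}\nu(i)\nu(j)f_\nu^\sigma(i,j)f_\nu^\tau(i,j)=\|A_\nu(\sigma,\tau)\|_F^2,\\
L_{\nu,v}(\sigma,\tau)&=\sum_j\nu(j)f_\nu^\sigma(v,j)f_\nu^\tau(v,j)=\big\langle A_\nu(\sigma,\tau),\,x_\nu^\sigma(v)x_\nu^\tau(v)^{\mathsf T}\big\rangle .
\end{aligned}
$$
We have $|x_\nu^\sigma(i)|\le\sqrt2$ and $|p_\nu^\sigma-p_{\nu'}^\sigma|\le\|\nu-\nu'\|_1$. Hence $|f|\le2$, $|K|\le4$, $|L|\le4$, and
$$
\|K_\nu-K_{\nu'}\|_\infty+\|L_{\nu,v}-L_{\nu',v}\|_\infty=O(\|\nu-\nu'\|_1). \tag{1}
$$
Here $\|\cdot\|_\infty$ is the largest absolute value over pairs $(\sigma,\tau)$.

The Gaussian process
$$
X_\nu(\sigma)=\sum_{i,j}g_{ij}\sqrt{\nu(i)\nu(j)}\,f_\nu^\sigma(i,j)
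$$
has covariance $K_\nu$. Put
$$
\Gamma_k(\nu)=\mathbb E\max_{\sigma\in[k]^n}X_\nu(\sigma),\qquad
\gamma_{n,k}=\frac{\Gamma_k(\omega^n)}{\sqrt n},\qquad
q_k^*=\max_{\sigma\in[k]^n}q_\sigma .
$$
Thus $\gamma_n=\gamma_{n,n}$.

Let $\mathcal F_t$ be generated by $J_1,\dots,J_t$. Set $\mu_0=\delta_1$ and, for $t\ge1$,
$$
\mu_t=\frac1{2t}\sum_{s\le t}(\delta_{v_s}+\delta_{J_s}),\qquad
\nu_t=\frac{(2t-2)\mu_{t-1}+\delta_{v_t}}{2t-1}. \tag{2}
$$
Given $\mathcal F_{t-1}$, the vertex $J_t$ has law $\nu_t$. Also
$$
\mu_t=\nu_t+\frac{\delta_{J_t}-\nu_t}{2t},\qquad
q_\sigma=\frac1M\sum_{t\le M}f_{\mu_M}^\sigma(v_t,J_t). \tag{3}
$$

The next lemma is the random merging argument of Dinh and Thai [7].

**Lemma 4.** For $k\ge2$,
$$
(1-1/k)q^*\le q_k^*\le q^*,\qquad (1-1/k)\gamma_n\le\gamma_{n,k}\le\gamma_n .
$$

*Proof.* Given $\sigma$, send its colours independently and uniformly to $[k]$, obtaining $\sigma'$. Then
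$$
\mathbb P(\sigma'(i)=\sigma'(j))=\tfrac1k+(1-\tfrac1k)\mathbf 1\{\sigma(i)=\sigma(j)\}.
$$
The kernel $f_\nu^\sigma$ is obtained from $\mathbf 1\{\sigma(i)=\sigma(j)\}$ by centring in each variable under $\nu$. This operation is linear and annihilates constants, so $\mathbb Ef_\nu^{\sigma'}=(1-1/k)f_\nu^\sigma$. Both $q_\sigma$ and $X_\nu(\sigma)$ are linear in such a kernel. Taking $\sigma$ to be a maximiser gives the lower bounds. The upper bounds are trivial. ∎

Besides the Chernoff and Azuma–Hoeffding inequalities, we use the following standard Gaussian facts (see [4, 17]).

**(G1)** The maximum $F$ of a finite centred Gaussian family with variances at most $s^2$ satisfies $\mathbb Ee^{\lambda(F-\mathbb EF)}\le e^{\lambda^2s^2/2}$ for all $\lambda$. Any $m$ variables $F_j$ with this property satisfy $\mathbb E\max_j(F_j-\mathbb EF_j)\le s\sqrt{2\ln m}$.

**(G2)** Let $X,Y$ be centred Gaussian processes on a finite set $T$, with $\mathbb E(Y_\sigma-Y_\tau)^2\le\mathbb E(X_\sigma-X_\tau)^2+\Delta$ for all $\sigma,\tau$. Then
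$$
\mathbb E\max Y\le\mathbb E\max X+\sqrt{\Delta\ln|T|}.
$$
This is the Sudakov–Fernique inequality, applied after adding independent $N(0,\Delta/2)$ variables to $X$.

**(G3)** Let $\xi,\xi'$ be independent centred Gaussian vectors with covariances $\Sigma,\Sigma'$. If $F$ is smooth with bounded second derivatives, then
$$
\mathbb EF(\xi)-\mathbb EF(\xi')=\frac12\int_0^1\mathbb E\big\langle\nabla^2F(\sqrt s\,\xi+\sqrt{1-s}\,\xi'),\,\Sigma-\Sigma'\big\rangle\,ds .
$$

**(G4)** The operator norm of $g$ satisfies $\mathbb E\|g\|_{\rm op}^2=O(n)$.

By Lemma 4 and (G1), $0\le\gamma_n\le2\gamma_{n,2}=O(1)$.

## 3. Proof of Theorem 1

Fix $S\subseteq[n]$. For nonnegative integers with $a+b+c=t$, let $P(a,b,c)$ be the probability that, among the first $t$ edges, exactly $a$ lie inside $S$, $b$ lie inside $S^c$, and $c$ cross.

**Lemma 5.** We have
$$
P(a,b,c)\le R(a,b,c):=\frac{2^c\,t!}{a!\,b!\,c!}\binom{2t}{2a+c}^{-1}.
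$$

The right side is the probability of the same counts in a uniform perfect matching of $2t$ points, of which $2a+c$ belong to $S$.

*Proof.* We use induction on $t$. Both sides equal $1$ at $t=0$. Both are also symmetric under exchanging $S$ with $S^c$ and $a$ with $b$, so assume $v_t\in S$.

Put $z=2a+c$ and $z'=2b+c$. If $z=0$, then $P(a,b,c)=0$. Otherwise, conditioning on the type of the last edge gives
$$
P(a,b,c)=P(a-1,b,c)\frac{z-1}{2t-1}+P(a,b,c-1)\frac{z'-1}{2t-1},
$$
where terms with a negative argument are omitted. For $a\ge1$ and $c\ge1$ respectively,
$$
\frac{R(a-1,b,c)}{R(a,b,c)}=\frac{2a(2t-1)}{z(z-1)},\qquad
\frac{R(a,b,c-1)}{R(a,b,c)}=\frac{c(2t-1)}{zz'} .
$$
Therefore
$$
\frac{P(a,b,c)}{R(a,b,c)}\le\frac{2a}z+\frac cz=1. \qquad ∎
$$

Now take $t=M$ and $p=(2a+c)/(2M)$. The powers of $p$ and $1-p$ cancel in the ratio below, so
$$
R(a,b,c)=\frac{\mathbb P\big(\operatorname{Mult}(M;\,p^2,(1-p)^2,2p(1-p))=(a,b,c)\big)}{\mathbb P\big(\operatorname{Bin}(2M,p)=2a+c\big)} .
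$$
The denominator is at least $1/(2M+1)$, since $2a+c$ is a mode of this binomial distribution.

The score of $\{S,S^c\}$ is $q_S=r-c/M$, where $r=2p(1-p)\le1/2$. Summing over the $2M+1$ possible values of $p$ gives, for every $B\subseteq\mathbb R$,
$$
\mathbb P(q_S\in B)\le(2M+1)^2\sup_{0\le r\le1/2}\mathbb P\Big(r-\frac{\operatorname{Bin}(M,r)}M\in B\Big). \tag{4}
$$

Take $B=[x,\infty)$ with $0<x\le1/2$. The probability on the right is zero if $r<x$. Otherwise, Chernoff's inequality bounds it by $e^{-MI}$, where
$$
I=(r-x)\ln\frac{r-x}r+(1-r+x)\ln\frac{1-r+x}{1-r}
=\int_0^x\frac{x-s}{(r-s)(1-r+s)}\,ds .
$$
The integral decreases in $r\in[x,1/2]$ and equals $\Lambda(2x)$ at $r=1/2$. Hence
$$
\mathbb P(q_S\ge\rho/2)\le(2M+1)^2e^{-M\Lambda(\rho)} .
$$
By Lemma 4, $q^*\le2\max_Sq_S$. A union bound over the $2^n$ sets $S$ proves the first assertion.

The second assertion follows from $\Lambda(\rho)>\rho^2/2$ and from $H(0.11)=0.34651\ldots<\frac12\ln2$, which gives $2\Lambda(0.78)>\ln2$. ∎

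## 4. The score as a martingale

Define $D_t(\sigma)=f_{\nu_t}^\sigma(v_t,J_t)$. Since $J_t$ has conditional law $\nu_t$,
$$
|D_t(\sigma)|\le2,\qquad
\mathbb E[D_t(\sigma)\mid\mathcal F_{t-1}]=0,\qquad
\mathbb E[D_t(\sigma)D_t(\tau)\mid\mathcal F_{t-1}]=L_{\nu_t,v_t}(\sigma,\tau). \tag{5}
$$

**Lemma 6.** For every outcome of the process and every colouring $\sigma$,
$$
\Big|Mq_\sigma-\sum_{t=1}^MD_t(\sigma)\Big|\le\tfrac12\ln(eM).
$$

*Proof.* Let
$$
Q_t=\sum_{s\le t}\mathbf 1\{\sigma(v_s)=\sigma(J_s)\}-t|p_{\mu_t}^\sigma|^2 .
$$
Then $Q_0=0$ and $Q_M=Mq_\sigma$. For any vector $p$, expanding the inner products gives
$$
\sum_{s\le t}\langle\mathbf e_{\sigma(v_s)}-p,\ \mathbf e_{\sigma(J_s)}-p\rangle=Q_t+t|p-p_{\mu_t}^\sigma|^2 .
$$
Apply this at times $t$ and $t-1$, both times with $p=p_{\nu_t}^\sigma$, and subtract:
$$
Q_t-Q_{t-1}-D_t(\sigma)=(t-1)|p_{\nu_t}^\sigma-p_{\mu_{t-1}}^\sigma|^2-t|p_{\nu_t}^\sigma-p_{\mu_t}^\sigma|^2 .
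$$
By (2) and (3), the two distances are at most $\sqrt2/(2t-1)$ and $\sqrt2/(2t)$. The right side is therefore a difference of two numbers in $[0,1/(2t)]$. Sum over $t$. ∎

Let $w_t=\mathbb E\mu_t$. By (3), also $w_t=\mathbb E\nu_t$. The next proof uses the volume martingale of [15], applied to single vertices.

**Lemma 7.** Uniformly in $1\le t\le M$,
$$
\mathbb E\|\mu_t-w_t\|_1=O(h^{-1/2}),\qquad \mathbb E\|\nu_t-w_t\|_1=O(h^{-1/2}).
$$
Moreover, $\|w_M-\omega\|_1=O(M^{-1/2})$.

*Proof.* Let $\kappa_t=2t\binom{2t}t4^{-t}$. Then $\kappa_0=0$ and $\kappa_{t-1}/\kappa_t=(2t-2)/(2t-1)$. By Stirling's formula,
$$
\kappa_t=\frac2{\sqrt\pi}\sqrt t\,(1+O(1/t)),\qquad
\kappa_t-\kappa_{t-1}=\frac{\kappa_t}{2t-1}=\frac2{\sqrt\pi}(\sqrt t-\sqrt{t-1})+O(t^{-3/2}). \tag{6}
$$
Iterating (2) and (3) gives
$$
\kappa_t\mu_t=\sum_{s\le t}(\kappa_s-\kappa_{s-1})\delta_{v_s}+\sum_{s\le t}\frac{\kappa_s}{2s}(\delta_{J_s}-\nu_s).
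$$
The second sum is a mean-zero martingale, so the first sum is $\kappa_tw_t$. Since
$$
\sqrt M\,\omega=\sum_{s\le M}(\sqrt s-\sqrt{s-1})\delta_{v_s},
$$
the last assertion follows from (6). We also obtain
$$
w_s(i)\le\frac{\kappa_{hi}-\kappa_{h(i-1)}}{\kappa_s}=O\Big(\sqrt{\frac h{is}}\Big).
$$

The $i$th coordinate of $\delta_{J_s}-\nu_s$ has variance at most $w_s(i)$. It vanishes for $s\le s_i:=h\max\{1,i-1\}$, because vertex $i$ is absent up to time $h(i-1)$ and the first $h$ edges are deterministic loops. Since $s_i\ge hi/2$,
$$
\operatorname{Var}\mu_t(i)\le\frac1{\kappa_t^2}\sum_{s_i<s\le t}\frac{\kappa_s^2}{4s^2}w_s(i)
=O\Big(\frac1t\sqrt{\frac hi}\sum_{s>s_i}s^{-3/2}\Big)=O\Big(\frac1{ti}\Big).
$$
For $t\le h$ we have $\mu_t=w_t$. For $t>h$ we have $v_t\le2t/h$, so
$$
\mathbb E\|\mu_t-w_t\|_1\le\sum_{i\le v_t}\sqrt{\operatorname{Var}\mu_t(i)}=O\big(\sqrt{v_t/t}\big)=O(h^{-1/2}).
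$$
Finally, $\nu_t-w_t=\frac{2t-2}{2t-1}(\mu_{t-1}-w_{t-1})$. ∎

**Lemma 8.** We have $\big\|\sum_{t=1}^ML_{w_t,v_t}-MK_\omega\big\|_\infty=O(\sqrt M)$.

*Proof.* Fix $\sigma,\tau$ and omit them as arguments. With $\eta=1/(2t-1)$, equation (2) gives $w_t=(1-\eta)w_{t-1}+\eta\delta_{v_t}$. By the formula for the covariance of a mixture,
$$
A_{w_t}=(1-\eta)\big(A_{w_{t-1}}+\eta\,x_{w_{t-1}}^\sigma(v_t)\,x_{w_{t-1}}^\tau(v_t)^{\mathsf T}\big).
$$
Taking squared norms,
$$
K_{w_t}=(1-2\eta)K_{w_{t-1}}+2\eta L_{w_{t-1},v_t}+O(\eta^2).
$$
Now $2\eta=1/t+O(t^{-2})$, and $L_{w_{t-1},v_t}=L_{w_t,v_t}+O(1/t)$ by (1). Therefore
$$
tK_{w_t}-(t-1)K_{w_{t-1}}=L_{w_t,v_t}+O(1/t).
$$
Summing gives $\sum_tL_{w_t,v_t}=MK_{w_M}+O(\ln(eM))$. By (1) and Lemma 7, $MK_{w_M}=MK_\omega+O(\sqrt M)$. ∎

**Lemma 9.** Let $n\ge2$. Suppose $F=F(J_1,\dots,J_M)$ changes by at most $2$ when one argument is changed. Then, for $x>0$,
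$$
\mathbb P(|F-\mathbb EF|\ge x)\le2\exp\Big(-\frac{x^2}{2M\ln n}\Big).
$$

*Proof.* Take two histories up to time $t$ that differ only in $J_t$. Continue both using the same random positions to copy from. At step $s>t$, the expected number of positions with differing labels is multiplied by $1+1/(2s-1)$. Its final value is
$$
\prod_{s=t+1}^M\frac{2s}{2s-1}\le\prod_{s=t+1}^M\sqrt{\frac s{s-1}}=\sqrt{M/t}.
$$
So, given $\mathcal F_{t-1}$, the $t$th increment of the martingale $\mathbb E[F\mid\mathcal F_t]$ lies in an interval of length $r_t=2\sqrt{M/t}$. For $t\le h$ the increment is zero. The Azuma–Hoeffding bound is $2\exp(-2x^2/\sum_{t>h}r_t^2)$, and $\sum_{h<t\le M}r_t^2\le4M\ln n$. ∎

*Proof of Corollary 3.* Apply Lemma 9 to $M\|\mu_M-\omega\|_1$. With Lemma 7, this shows that whp $\|\mu_M-\omega\|_1=O(h^{-1/2})$.

By (4) and Hoeffding's inequality,
$$
\mathbb P\big(\max_S|q_S|\ge h^{-1/2}\big)\le2^{n+1}(2M+1)^2e^{-2n}\to0 .
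$$
The corollary now follows from the identities
$$
\operatorname{vol}(S)=2Mp,\qquad e(S)=M(p^2+q_S/2),\qquad e(S,S^c)=M(2p(1-p)-q_S),
$$
where $p=\mu_M(S)$. ∎

## 5. Gaussian comparison: proof of Theorem 2(a)

Changing one $J_t$ changes each of $\sum_{S\in\mathcal A}e(S)$ and $\sum_{S\in\mathcal A}\operatorname{vol}(S)^2/(4M)$ by at most $1$. Lemma 9 therefore applies to $Mq^*$. Taking $x=\varepsilon M/\sqrt h$ gives the stated concentration bound. It remains to estimate the mean.

**Smoothing.** Let $k\ge2$, $T=[k]^n$ and $0<\beta\le1$. For $z\in\mathbb R^T$ put
$$
\Psi(z)=\frac1\beta\ln\sum_{\sigma\in T}e^{\beta z_\sigma}.
$$
Then
$$
0\le\Psi(z)-\max_\sigma z_\sigma\le\frac{n\ln k}\beta . \tag{7}
$$
The numbers $\pi_\sigma=\partial_\sigma\Psi$ form a probability vector, and $\partial_\tau\pi_\sigma=\beta\pi_\sigma(\mathbf 1\{\sigma=\tau\}-\pi_\tau)$. Differentiating repeatedly shows that, for $m\le4$, the array $\beta^{1-m}\nabla^m\Psi$ is a signed sum of boundedly many probability distributions on $T^m$. Thus
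$$
\sum_{\sigma_1,\dots,\sigma_m}|\partial_{\sigma_1}\cdots\partial_{\sigma_m}\Psi(z)|=O(\beta^{m-1})\qquad(m\le4), \tag{8}
$$
uniformly in $z$ and $T$.

**One Gaussian step.** Let $\xi$ be a centred Gaussian vector with covariance $\Sigma$, where $\|\Sigma\|_\infty\le4$. Put $\Phi(z)=\frac12\langle\nabla^2\Psi(z),\Sigma\rangle$. By (G3) with $\xi'=0$,
$$
\mathbb E\Psi(z+\xi)-\Psi(z)=\int_0^1\mathbb E\Phi(z+\sqrt s\,\xi)\,ds .
$$
Apply (G3) again, now to $\Phi$, and use (8) with $m=4$. This gives $\mathbb E\Phi(z+\sqrt s\,\xi)=\Phi(z)+O(\beta^3)$. Hence
$$
\mathbb E\Psi(z+\xi)=\Psi(z)+\tfrac12\langle\nabla^2\Psi(z),\Sigma\rangle+O(\beta^3). \tag{9}
$$

**Replacing the increments.** Each $L_{w_t,v_t}$ is a Gram matrix, so it is positive semidefinite. Let $\xi_1,\dots,\xi_M$ be centred Gaussian vectors in $\mathbb R^T$ with these covariances, independent of each other and of the graph. Put
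$$
Z_t=\sum_{s<t}D_s+\sum_{s>t}\xi_s .
$$
Condition on $\mathcal F_{t-1}$ and $(\xi_s)_{s>t}$, which determine $Z_t$. Taylor's theorem, (5) and (8) give
$$
\mathbb E\Psi(Z_t+D_t)=\mathbb E\Psi(Z_t)+\tfrac12\mathbb E\langle\nabla^2\Psi(Z_t),L_{\nu_t,v_t}\rangle+O(\beta^2).
$$
By (9), the same formula holds for $\mathbb E\Psi(Z_t+\xi_t)$ with $w_t$ in place of $\nu_t$. By (8), (1) and Lemma 7,
$$
\mathbb E\Psi(Z_t+D_t)-\mathbb E\Psi(Z_t+\xi_t)=O\big(\beta\,\mathbb E\|\nu_t-w_t\|_1+\beta^2\big)=O(\beta h^{-1/2}+\beta^2).
$$
Since $Z_t+D_t=Z_{t+1}+\xi_{t+1}$, these differences telescope:
$$
\mathbb E\Psi\Big(\sum_tD_t\Big)-\mathbb E\Psi\Big(\sum_t\xi_t\Big)=O\big(M\beta h^{-1/2}+M\beta^2\big). \tag{10}
$$
By (G3), (8) and Lemma 8,
$$
\mathbb E\Psi\Big(\sum_t\xi_t\Big)-\mathbb E\Psi(\sqrt M\,X_\omega)=O(\beta\sqrt M)=O(M\beta h^{-1/2}). \tag{11}
$$

**Conclusion.** Combine Lemma 6 with (7), (10) and (11), and divide by $M$:
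$$
\mathbb Eq_k^*-\frac{\gamma_{n,k}}{\sqrt h}
=O\Big(\frac{\ln k}{\beta h}+\frac\beta{\sqrt h}+\beta^2+\frac{\ln(eM)}M\Big).
$$
By Lemma 4, replacing $q_k^*$ by $q^*$ and $\gamma_{n,k}$ by $\gamma_n$ costs $O(1/k)$. Choose $k=h$ and $\beta=(\ln h/h)^{1/3}$. Since $M\ge h$, every error term is $O((\ln h/h)^{2/3})$. ∎

## 6. Existence of the limit: proof of Theorem 2(b)

Fix $k\ge2$. We first show that $\gamma_{n,k}$ converges. By (1) and (G2), any probability measures $\nu,\nu'$ on $[n]$ satisfy
$$
|\Gamma_k(\nu)-\Gamma_k(\nu')|=O_k\big(\sqrt{n\|\nu-\nu'\|_1}\big). \tag{12}
$$

Fix $N\ge2$ and $r\ge1$, and write $w=\omega^N$. Let $w'$ be the measure on $[Nr]$ obtained by splitting each atom of $w$ into $r$ consecutive equal atoms.

**Step 1: fixing the colour weights.** Divide $[k]^N$ into at most $(N+1)^k$ classes according to the integer parts of the coordinates of $Np_w^\sigma$. Apply (G1) to the maxima of $X_w$ over these classes. It follows that some class $T$ satisfies
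$$
\mathbb E\max_{\sigma\in T}X_w(\sigma)\ge\Gamma_k(w)-\sqrt{8k\ln(N+1)} . \tag{13}
$$
Within $T$, the vectors $p_w^\sigma$ differ by at most $1/N$ in each coordinate.

**Step 2: comparison with independent copies.** View $\boldsymbol\sigma=(\sigma^1,\dots,\sigma^r)\in T^r$ as the colouring of $[Nr]$ that gives colour $\sigma^l(i)$ to the $l$th copy of $i$. Then $p_{w'}^{\boldsymbol\sigma}=\frac1r\sum_lp_w^{\sigma^l}$. Take independent copies $X_w^1,\dots,X_w^r$ of $X_w$, and put
$$
Y(\boldsymbol\sigma)=r^{-1/2}\sum_{l=1}^rX_w^l(\sigma^l).
$$
By the law of total covariance,
$$
A_{w'}(\boldsymbol\sigma,\boldsymbol\tau)=\frac1r\sum_lA_w(\sigma^l,\tau^l)+\frac1r\sum_l\big(p_w^{\sigma^l}-p_{w'}^{\boldsymbol\sigma}\big)\big(p_w^{\tau^l}-p_{w'}^{\boldsymbol\tau}\big)^{\mathsf T}.
$$
The last term has norm $O_k(N^{-2})$. By convexity of the squared norm,
$$
K_{w'}(\boldsymbol\sigma,\boldsymbol\tau)\le\frac1r\sum_lK_w(\sigma^l,\tau^l)+O_k(1/N)
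=\mathbb E[Y(\boldsymbol\sigma)Y(\boldsymbol\tau)]+O_k(1/N).
$$
On the diagonal, $A_\nu(\sigma,\sigma)=\operatorname{diag}(p)-pp^{\mathsf T}$ depends only on $p=p_\nu^\sigma$. By the choice of $T$, therefore,
$$
K_{w'}(\boldsymbol\sigma,\boldsymbol\sigma)=\mathbb E[Y(\boldsymbol\sigma)^2]+O_k(1/N).
$$
So (G2) applies to $X_{w'}$ and $Y$ on $T^r$, with $\Delta=O_k(1/N)$. Since $\ln|T^r|\le Nr\ln k$,
$$
\Gamma_k(w')\ge\mathbb E\max Y-O_k(\sqrt r)=\sqrt r\,\Big(\mathbb E\max_{\sigma\in T}X_w(\sigma)-O_k(1)\Big). \tag{14}
$$

**Step 3: returning to $\omega^n$.** The measures $w'$ and $\omega^{Nr}$ give the same mass to each of the $N$ blocks of $r$ consecutive points. The first block contributes at most $2/\sqrt N$ to their $\ell^1$ distance.

Let $\varphi(x)=1/(2\sqrt x)$. In block $i\ge2$, all atoms of both measures lie between $\varphi(i/N)/(Nr)$ and $\varphi((i-1)/N)/(Nr)$. These blocks together contribute at most
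$$
\frac1N\sum_{i=2}^N\Big(\varphi\big(\tfrac{i-1}N\big)-\varphi\big(\tfrac iN\big)\Big)\le\frac1{2\sqrt N}.
$$
Thus $\|w'-\omega^{Nr}\|_1\le3/\sqrt N$. By (12), (13) and (14), uniformly in $r$,
$$
\gamma_{Nr,k}\ge\gamma_{N,k}-O_k(N^{-1/4}).
$$

For general $n\ge N$, let $r=\lfloor n/N\rfloor$. Extend $\omega^{Nr}$ by zeros to $[n]$, which does not change $\Gamma_k$. The extended measure is $\omega^n$ conditioned on $[Nr]$. Its $\ell^1$ distance from $\omega^n$ is $2(1-\sqrt{Nr/n})$, which tends to $0$ as $n\to\infty$. By (12),
$$
\liminf_{n\to\infty}\gamma_{n,k}\ge\gamma_{N,k}-O_k(N^{-1/4}).
$$
Taking the limit superior as $N\to\infty$ shows that the bounded sequence $\gamma_{n,k}$ converges.

Finally, Lemma 4 gives
$$
\limsup_n\gamma_n\le\frac k{k-1}\lim_n\gamma_{n,k}\le\frac k{k-1}\liminf_n\gamma_n .
$$
Letting $k\to\infty$ completes the proof. ∎

## 7. Bounds on the constant: proof of Theorem 2(c)

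For $S\subseteq[n]$, define $y_S\in\mathbb R^n$ by $y_S(i)=\sqrt{\omega(i)}\,(\mathbf 1_S(i)-\omega(S))$. Then $|y_S|^2=\omega(S)(1-\omega(S))$. If $\sigma$ has colour classes $S_a$, then
$$
X_\omega(\sigma)=\sum_ay_{S_a}^{\mathsf T}\,g\,y_{S_a}. \tag{15}
$$

### Upper bound

We bound each part separately, as is done for regular graphs in [13] (see also [11]). For $\emptyset\ne S\subsetneq[n]$, the variable $\zeta_S=y_S^{\mathsf T}gy_S/|y_S|^2$ is standard Gaussian. Let
$$
Z=\max_S\Big(\zeta_S-\sqrt{2nH(|S|/n)}\Big)_+ .
$$
Since $\binom nm\le e^{nH(m/n)}$, a union bound gives $\mathbb P(Z>x)\le ne^{-x^2/2}$ for $x\ge0$. Hence $\mathbb EZ=O(\sqrt{\ln n})$.

Write $p_a=\omega(S_a)$ and $u_a=|S_a|/n$. By (15), every colouring satisfies
$$
X_\omega(\sigma)\le Z+\sqrt n\sum_ap_a(1-p_a)\sqrt{2H(u_a)} . \tag{16}
$$

We claim that $H(u)\le1.14\sqrt u$ on $[0,1]$. Since $-(1-u)\ln(1-u)\le u-u^2/2$, for $0<s\le1$ we have
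$$
\frac{H(s^2)}s\le\psi(s):=-2s\ln s+s-\frac{s^3}2 .
$$
The function $\psi$ is concave, with
$$
\psi(\tfrac12)=\ln2+\tfrac7{16}<1.131,\qquad 0<\psi'(\tfrac12)=2\ln2-\tfrac{11}8<0.012 .
$$
Its tangent at $1/2$ gives $\psi<1.137$ on $(0,1]$, which proves the claim. In particular, $\sqrt{2H(u)}\le1.51\,u^{1/4}$.

Also $p^{1/4}(1-p)\le\frac45\cdot5^{-1/4}<0.535$ on $[0,1]$. Since $\sum_ap_a=\sum_au_a=1$, Hölder's inequality bounds the sum in (16) by
$$
1.51\cdot0.535\sum_ap_a^{3/4}u_a^{1/4}\le0.808 .
$$
Therefore $c_*\le0.808$.

### Lower bound

We use a Gaussian, $k$-colour version of the greedy rule of [13]. Fix $k$, and let $m_k$ be the expected maximum of $k$ independent standard Gaussians.

Colour the vertices in the order $1,\dots,n$. At step $i$, define for each colour $a$
$$
W_{i,a}=\sum_{j<i:\ \sigma(j)=a}\omega(j),\qquad
F_{i,a}=\sum_{j<i:\ \sigma(j)=a}\sqrt{\omega(j)}\,(g_{ij}+g_{ji}).
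$$
These entries of $g$ were not used at earlier steps. Given the past, we may therefore write $F_{i,a}=\sqrt{2W_{i,a}}\,\zeta_{i,a}$, where $\zeta_{i,1},\dots,\zeta_{i,k}$ are independent standard Gaussians. If $W_{i,a}=0$, use an auxiliary independent Gaussian for $\zeta_{i,a}$.

Let $\sigma(i)$ be the colour maximising $\zeta_{i,a}$. The colours $\sigma(i)$ are then independent and uniform. By symmetry,
$$
\mathbb E[F_{i,\sigma(i)}\mid\text{past}]=\frac{m_k}k\sum_a\sqrt{2W_{i,a}} . \tag{17}
$$

Put $\theta^2=\sum_j\omega(j)^2\le\ln(en)/n$. Each $W_{i,a}$ has mean $\sqrt{(i-1)/n}\,/k$ and variance at most $\theta^2$. Since $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$,
$$
\big|\mathbb E\sqrt{W_{i,a}}-\sqrt{\mathbb EW_{i,a}}\big|\le\sqrt\theta . \tag{18}
$$
Likewise, $\omega(S_a)$ has mean $1/k$ and variance at most $\theta^2$.

Let $\tilde y_a(i)=\sqrt{\omega(i)}\,(\mathbf 1_{S_a}(i)-1/k)$, and set
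$$
\tilde X=\sum_a\tilde y_a^{\mathsf T}g\,\tilde y_a=\sum_{i,j}g_{ij}\sqrt{\omega(i)\omega(j)}\,\big(\mathbf 1\{\sigma(i)=\sigma(j)\}-1/k\big).
$$
The vectors $y_{S_a}$ and $\tilde y_a$ have norm at most $1$, and their distance is $|\omega(S_a)-1/k|$. By (15), Cauchy–Schwarz and (G4),
$$
\mathbb E|X_\omega(\sigma)-\tilde X|\le2\sum_a\mathbb E\big[\|g\|_{\rm op}\,|\omega(S_a)-1/k|\big]=O_k(\theta\sqrt n)=o(\sqrt n).
$$

In $\tilde X$, the diagonal terms and the terms coming from $-1/k$ have mean zero. Using (17), (18) and $\sum_i\sqrt{\omega(i)}\le\sqrt n$, we obtain
$$
\mathbb E\tilde X=\sum_i\sqrt{\omega(i)}\,\mathbb EF_{i,\sigma(i)}
=\frac{m_k}{\sqrt k}\sum_i\Big(2\omega(i)\sqrt{\tfrac{i-1}n}\Big)^{1/2}+o(\sqrt n).
$$
Since
$$
2\omega(i)\sqrt{\frac{i-1}n}=\frac1n\cdot\frac{2\sqrt{i-1}}{\sqrt i+\sqrt{i-1}},
$$
the last sum is $(1+o(1))\sqrt n$. Hence $c_*\ge m_k/\sqrt k$.

Take $k=5$. The classical value
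$$
m_5=\frac5{4\sqrt\pi}\Big(1+\frac6\pi\arcsin\frac13\Big)=1.16296\ldots
$$
gives $c_*\ge0.52009\ldots>0.52$. This completes the proof of Theorem 2. ∎

## References

1. V. Agdur, N. Kamčev, F. Skerman, *Universal lower bound for community structure of sparse graphs*, arXiv:2307.07271.
2. B. Bollobás, *The isoperimetric number of random regular graphs*, European J. Combin. 9 (1988).
3. B. Bollobás, O. Riordan, J. Spencer, G. Tusnády, *The degree sequence of a scale-free random graph process*, Random Structures Algorithms 18 (2001).
4. S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
5. S. Chatterjee, *A simple invariance theorem*, arXiv:math/0508213.
6. A. Dembo, A. Montanari, S. Sen, *Extremal cuts of sparse random graphs*, Ann. Probab. 45 (2017); arXiv:1503.03923.
7. T. N. Dinh, M. T. Thai, *Finding community structure with performance guarantees in scale-free networks*, IEEE SocialCom/PASSAT, 2011.
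8. F. Guerra, F. L. Toninelli, *The thermodynamic limit in mean field spin glass models*, Comm. Math. Phys. 230 (2002).
9. A. Jagannath, J. Ko, S. Sen, *A connection between MAX κ-CUT and the inhomogeneous Potts spin glass in the large degree limit*, arXiv:1703.03455.
10. C. McDiarmid, K. Rybarczyk, F. Skerman, M. Sulkowska, *Note on edge expansion and modularity in preferential attachment graphs*, arXiv:2601.05953.
11. C. McDiarmid, F. Skerman, *Modularity and random graphs*, arXiv:2509.22066.
12. M. Mihail, C. Papadimitriou, A. Saberi, *On certain connectivity properties of the internet topology*, J. Comput. System Sci. 72 (2006).
13. L. Ostroumova Prokhorenkova, P. Prałat, A. Raigorodskii, *Modularity of complex networks models*, Internet Mathematics (2017); arXiv:1701.03141.
14. J. Reichardt, S. Bornholdt, *Partitioning and modularity of graphs with arbitrary degree distribution*, arXiv:cond-mat/0606295.
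15. K. Rybarczyk, M. Sulkowska, *Modularity of preferential attachment graphs*, STACS 2026, LIPIcs 364, Article 76; arXiv:2501.06771.
16. S. Sen, *Optimization on sparse random hypergraphs and spin glasses*, arXiv:1606.02365.
17. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
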